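\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exemple}[thm]{Example}

\newcommand{\Oc}{\mathcal O}
\newcommand{\Dc}{\mathcal D}
\newcommand{\gm}{\mathbb G_{\mathrm m}}
\newcommand{\ga}{\mathbb G_{\mathrm a}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathbb V}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\af}{\mathfrak a}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}

\title{Universality of the Albanese morphism for proper flat families}
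\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:X\to S$ be a proper flat algebraic stack over a noetherian scheme, with
$\Oc_S=f_*\Oc_X$ universally. Brochard defined a morphism from $X$ to a torsor
under the dual of $\Pic^\tau_{X/S}$, and showed that it is universal when
$\Pic^\tau_{X/S}$ is proper, flat and cohomologically flat. We prove that it is
universal after every noetherian base change if and only if $\Pic^\tau_{X/S}$
is flat at its points of positive residue characteristic. In particular, no
condition is needed in characteristic zero. We also prove that every dualizable
commutative group algebraic space of finite presentation over $S$ is flat at
its points of positive residue characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent{\bf Motivation.}
Let $E$ be a complex elliptic curve, $S=E^t$ its dual and $\mathcal P$ the
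Poincar\'e bundle. Let $X$ be the split square-zero thickening of
$E\times\mathbb P^1\times S$ by $\mathcal P\boxtimes\Oc(-2)$. This is a flat
projective family over $S$ whose fibers have only constant functions. The fiber
of $\Pic^\tau_{X/S}$ is $E^t\times\ga$ at the origin and $E^t$ elsewhere. Thus
$\Pic^\tau_{X/S}$ is neither proper nor flat.

In characteristic $p$, such jumps occur even in smooth families. Let $\Gamma$
be the group scheme over $\mathbb F_p[t]$ with underlying scheme $\alpha_p^3$
and law
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+txy').
\]
The stack $B\Gamma$ is smooth and proper. Its Picard scheme is finite, of order
$p^3$ at $t=0$ and $p^2$ elsewhere.

For both families, a construction of Brochard \cite[\S7]{Br} provides an
Albanese morphism, and one would like to know whether it has a universal
property. We shall see that the two examples behave in opposite ways.
\bigskip

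\noindent{\bf Albanese morphism.}
Let $S$ be a noetherian scheme and $f:X\to S$ a proper flat algebraic stack
such that $\Oc_S\to f_*\Oc_X$ is universally an isomorphism. We keep these
assumptions throughout and write $P=\Pic^\tau_{X/S}$. The dual of a commutative
group stack $G$ is $D(G)=\mathcal Hom(G,B\gm)$, and $e_G:G\to DD(G)$ is the
evaluation map. The Albanese morphism
\[
a_X:X\longrightarrow A^1_\tau(X)
\]
takes values in a torsor under $D(P)$, and its formation commutes with base
change.

Let $b$ be a morphism from $X$ to a torsor $T$ under a commutative group stack
$B$. A \emph{factorization} of $b$ consists of a homomorphism $c_0:D(P)\to B$,
a $c_0$-equivariant morphism $c_1:A^1_\tau(X)\to T$ and a 2-isomorphism
$\gamma:c_1a_X\Rightarrow b$. We say that $a_X$ is \emph{universal for $B$} if
every such $b$ has a factorization, unique up to a unique isomorphism.

Brochard's theorem \cite[8.1]{Br}, which extends one of Grothendieck
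\cite{FGA}, says that $a_X$ is universal for abelian stacks if $P$ is proper,
flat and cohomologically flat. This hypothesis is stable under base change, so
the conclusion holds after base change too. We find the exact condition for
this. Call a group $G$ \emph{reflexive} if $G(T)\to DD(G)(T)$ is an equivalence
for every noetherian $S$-scheme $T$.

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(i)] $P$ is flat over $S$ at each of its points of positive residue
characteristic.
\item[(ii)] $P$ is reflexive.
\item[(iii)] After any noetherian base change, $a_X$ is universal for the dual
of every algebraic commutative group stack of finite type.
\item[(iv)] After any noetherian base change, $a_X$ is universal for every
abelian stack.
\item[(v)] For every prime $p$, after any base change to an Artin local ring of
residue characteristic $p$, $a_X$ is universal for $B\mu_p$.
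\end{enumerate}
\end{thm}

Thus properness and cohomological flatness of $P$ can be dropped, and $P$ need
not even be separated. Flatness can be dropped in characteristic zero, and is
necessary elsewhere. The class of targets in (iii) contains $D(P)$, so that
(iii) characterizes $a_X$.

The closest earlier result is due to Dhillon and Nasserden
\cite[Theorem 1.4]{DN}. In the course of proving the duality conjecture of
\cite{Br}, they show that $e_G$ is an isomorphism for every proper, flat and
finitely presented commutative group algebraic space. By \ref{formal} this
gives (iii) when $P$ is proper and flat. Laurent and Schr\"oer \cite{LS} allow
$P$ to be non-proper, but their targets are torsors under abelian schemes, and
they assume that $P$ has a family of maximal abelian subvarieties. Over a
field, To\"en \cite{To} constructs a universal pro-algebraic object and
compares it with the dual of the Picard stack when that dual is algebraic.

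Note that \cite{Br} and \cite{DN} allow non-noetherian bases, and that
\cite[8.1]{Br} allows any $X$ with local sections and $\Oc_S=f_*\Oc_X$
universally whose $\Pic^\tau$ has the required form. We do not treat these
variants.
\bigskip

\noindent{\bf Duality.}
The necessity of flatness is not special to Picard spaces.

\begin{thm}\label{mainflat}
A reflexive commutative group algebraic space of finite presentation over a
noetherian scheme is flat at each of its points of positive residue
characteristic.
\end{thm}

This applies in particular to groups which are dualizable in the sense of
\cite{Br}. The proof constructs points of $DD(G)$ which do not come from $G$.
They arise because a $p$-th power has a canonical lift along a small extension
of residue characteristic $p$.

For the sufficiency, the difficulty is that $D(P)$ is in general not algebraic,
so that the usual fiberwise criteria do not apply. Even over a field of
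characteristic zero it can be larger than Laumon's dual \cite{La}, because the
sheaf $\mathcal Ext^1(\ga,\gm)$ is nonzero (Gabber; see \cite{RR}). We
therefore describe only the points of $D(P)$ with values in Artin rings. We
show that they are generated by $X$, and use the properness of $X$ to control
all the other points.
\bigskip

\noindent{\bf Contents.}
Section~\ref{s:formal} expresses factorizations in terms of $DD(P)$.
Section~\ref{s:artin} describes $P$ and its dual over an Artin ring.
Section~\ref{s:val} gives a valuative criterion for the triviality of a point
of $DD(P)$, which is applied twice in Section~\ref{s:dual}.
Section~\ref{s:nonflat} deals with non-flat groups in characteristic $p$, and
Section~\ref{s:univ} completes the proof of \ref{main}. The less standard
results that we quote are stated in Section~\ref{s:recall}.
\bigskip

\noindent{\bf Notations and terminology.}
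We use the \emph{fppf} topology and the terminology of \cite{Br} for group
stacks. A \emph{group} over a base is a commutative group algebraic space of
finite presentation. Over an Artin ring it is a separated scheme. An object of
$D(G)(T)$ is a multiplicative line bundle on $G_T$, and a \emph{splitting} of
it is a multiplicative section with value $1$ at the origin. Its automorphism
group is $G^D(T)=\Hom(G_T,\gm)$. The stack $D(G)$ commutes with filtered
colimits of rings. Hence, over a noetherian base, isomorphisms between points
of $DD(G)$ may be constructed on noetherian test schemes.

For an abelian scheme $A$ we have $D(A)=A^t$, and $e_A$ is an isomorphism. For
$F$ finite flat or diagonalizable, $D(F)=BF^D$ \cite[3.7, 4.7]{Br}. We write
$\V(M)=\Spec\Sym M$.

A \emph{cover} of an Artin ring $R$ is a finite $R$-algebra $R'$ such that
$R\to R'$ has an $R$-linear retraction. Covers are stable under composition and
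base change, and $R\to R'\rightrightarrows R'\otimes_RR'$ is exact. Finite
faithfully flat algebras are covers, and they refine all \emph{fppf} coverings
of $\Spec R$. If $R$ is local, $\bar R$ denotes an Artin local ring with
algebraically closed residue field which is a filtered union of finite flat
local $R$-algebras.

\section{The Albanese morphism and the bidual}\label{s:formal}

Until the end of Section~\ref{s:dual} we fix a section $x_0\in X(S)$. One
exists \emph{fppf}-locally on $S$. Then $\Pic_{X/S}$ classifies line bundles
trivialized along $x_0$, that is, pointed morphisms $X\to B\gm$. If we
trivialize $A^1_\tau(X)$ by $a_X(x_0)$, the Albanese morphism becomes
\[
a:X\longrightarrow D(P),\qquad a(x)(L)=x^*L .
\]
Pullback along $a$ is a homomorphism $a^*:DD(P)\to\Pic_{X/S}$, and $a^*e_P$ is
the inclusion of $P$ (compare \cite[7.9]{Br}).

\begin{prop}\label{formal}
Let $H$ be an algebraic commutative group stack of finite type over $S$. A
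morphism $b$ from $X$ to a $D(H)$-torsor defines a homomorphism $h:H\to P$. The
groupoid of factorizations of $b$ is equivalent to that of homomorphisms
$\tilde h:H\to DD(P)$ with $a^*\tilde h=h$.
\end{prop}

\begin{proof}
Trivialize the torsor by $b(x_0)$. An equivariant morphism of trivial torsors
is a homomorphism followed by a translation, and the value of $\gamma$ at $x_0$
trivializes this translation. So a factorization amounts to a homomorphism
$c_0:D(P)\to D(H)$ with a pointed isomorphism $c_0a\simeq b$.

Now exchange the variables. Homomorphisms $D(P)\to D(H)$ become homomorphisms
$H\to DD(P)$. Pointed morphisms $X\to D(H)$ become homomorphisms
$H\to\Pic_{X/S}$, and composition with $a$ becomes composition with $a^*$.
Finally, a homomorphism $H\to\Pic_{X/S}$ lands in the open subgroup $P$
(\ref{pic}), because the geometric fibers of $H$ have finitely many components.
\end{proof}

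In particular $e_Ph$ always gives a factorization, and the question is its
uniqueness.

\section{D\'evissage over an Artin ring}\label{s:artin}

We write (F) for condition (i) of \ref{main}. It is stable under base change.
In characteristic zero we use two facts repeatedly. First, multiplication by
$n\geq1$ on $P$ is \'etale, since the $n$-th power is bijective on $1+I$ for a
nilpotent ideal $I$. Second, over an algebraically closed field, torsion points
lift to torsion points along surjections of groups, and a torsion-free group is
a vector group.

\begin{lem}\label{cocycle}
Let $R$ be a noetherian $\Q$-algebra, $N$ a nilpotent ideal, $M$ a finite
$R$-module and $\alpha\in D(\V(M))(R)$. Every splitting of $\alpha$ modulo $N$
lifts to a splitting of $\alpha$. If $R$ is Artin local, then $\alpha$ splits.
\end{lem}

\begin{proof}
Lift the splitting to a generator of the line bundle with value $1$ at the
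origin. The logarithm of its coboundary is a symmetric cocycle
$c\in N\Sym(M\oplus M)$ with $c(x,0)=0$. Its homogeneous parts $c_d$ vanish for
$d<2$. With $q_d(x)=c_d(x,x)$, symmetry and the cocycle relation give
\[
(2^d-2)c_d(x,y)=c_d(2x,2y)-2c_d(x,y)=q_d(x+y)-q_d(x)-q_d(y).
\]
So $c$ is the coboundary of an element of $N\Sym M$. The last assertion
follows, since on an affine space over a field line bundles are trivial and
units are constant.
\end{proof}

\begin{lem}\label{exp}
Let $G$ be a group over an Artin local $\Q$-algebra $R$ with residue field $k$,
let $\omega$ be the conormal module of its zero section, and let $U\subset G_k$
be a vector subgroup. The formal completion of $G$ along $U$ is isomorphic to
that of $\V(\omega)$ along $\Lie U$, as a group and functorially in $(G,U)$. In
particular $G\simeq\V(\omega)$ if $G_k$ is a vector group.
\end{lem}

\begin{proof}
Let $R'$ be a noetherian $R$-algebra with nilradical $J$, and let $C_n$ be the
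ring of the $n$-th infinitesimal neighbourhood of $U_{R'/J}$ in $G_{R'}$. An
$R'$-point $g$ of the first completion acts on $C_n$ by a translation $\tau_g$.
An $R'$-point $v$ of the second acts by an invariant derivation $\partial_v$.
On $C_n/JC_n$ these operators come from an action of the unipotent group $U$,
so $\tau_g-1$ and $\partial_v$ are locally nilpotent there. They are
$R'$-linear and $J$ is nilpotent, hence they are locally nilpotent on $C_n$.

Thus $\log\tau_g$ and $\exp\partial_v$ are defined. They commute with base
change and with all translations. The first is therefore an invariant
derivation and the second a translation, each determined by its value at the
origin. This gives mutually inverse homomorphisms.
\end{proof}

\begin{prop}\label{devissage}
Assume {\rm(F)} and let $R$ be an Artin local $S$-algebra with residue field
$k$. After a finite flat local extension of $R$, there is an exact sequence of
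sheaves
\[
0\longrightarrow H\longrightarrow P_R\overset{\pi}{\longrightarrow}A
\longrightarrow0
\]
where $A$ is an abelian scheme and:
\begin{enumerate}
\item[(a)] if $k$ has characteristic $p>0$, then $H$ is affine and flat;
\item[(b)] if $k$ has characteristic $0$, then $H$ is the product of a
diagonalizable group and a group $\V(M)$.
\end{enumerate}
In case {\rm(b)}, if $P_R$ is flat at the origin then it is flat.
\end{prop}

\begin{proof}
By a limit argument we may assume $R=\bar R$. Put $G=P_R$.

(a) This is Raynaud's argument \cite[3.11]{Br}, in the form given by Drinfeld's
rigidity lemma \cite[\S1.1]{Ka}. There is a surjection $u$ from $G_k$ to an
abelian variety $A_k$ with affine kernel: divide by a Frobenius kernel,
multiply by the number of components, and apply Chevalley's theorem. Lift $A_k$
to an abelian scheme $A$ over $R$. Some power $p^n$ kills the kernel of the
surjection $A(R')\to A(R'\otimes_Rk)$ for all $R$-algebras $R'$. For
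$g\in G(R')$ with reduction $\bar g$, let $\pi(g)$ be $p^n$ times any lift of
$u(\bar g)$. This homomorphism lifts $p^nu$. It is faithfully flat by the
fiberwise criterion, and its kernel is affine.

(b) Choose a coefficient field $k\subset R$. Let $T$, $U$ and $A_k$ be the
maximal torus, the unipotent part and the abelian quotient of $G_k^0$. Put
$B_k=G_k^0/U$ and $E_k=B_k\times_{A_k}A_k^\natural$, where $A_k^\natural$ is
the universal vector extension. Since $G_k^0=B_k\times_{A_k}(G_k^0/T)$, there is
a homomorphism $\phi:E_k\to G^0_k$ over $B_k$.

The group $H^i(E_k,\Oc)$ is a direct sum of groups $H^i(A_k^\natural,L)$ with
$L\in\Pic^0(A_k)$. These vanish for $i>0$. For $L$ trivial this is
\ref{coleman}. Otherwise $L$ has no cohomology on $A_k$, and the direct image
of $\Oc_{A_k^\natural}$ is a union of unipotent bundles. Also
$\Hom(E_k,\ga)=0$ by \ref{coleman}. Hence the torsion of $E_k$ is dense, and
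its affine quotient $\Spec\Oc(E_k)$ is a torus.

We lift $\phi$ to the constant group $E=E_k\otimes_kR$, one small extension at
a time. At each step the obstruction to lifting the corresponding line bundle
lies in
\[
H^2(E_k\times X_k,\Oc)=\Oc(E_k)\otimes H^2(X_k,\Oc).
\]
It is an additive function on $E_k$, hence zero. So $\phi$ lifts as a morphism
of schemes. The failure of additivity is a 2-cocycle $E_k^2\to\Lie G_k$. It
comes from a torus, so it is a coboundary, and we can correct the lift.

Let $\omega$ and $\omega_E$ be the conormal modules of $G$ and $E$ at the
origin. Let $\omega'\subset\omega$ be spanned by lifts of a basis of
$\omega_{B_k}$. These lifts map to part of a basis of $\omega_E$. Hence
$\omega'$ is a free direct summand of $\omega$. Put $M=\omega/\omega'$. The
special fiber of $\V(M)\subset\V(\omega)$ is $\Lie U$, so \ref{exp} gives a
homomorphism $\V(M)\to G$. Adding $\phi$, we get
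\[
\psi:E\times\V(M)\longrightarrow G^0 .
\]
By \ref{exp}, the completion of $\psi$ at the origin is that of
$\V(\omega_E)\times\V(M)\to\V(\omega)$. The latter is a base change of
$\V(\omega_E)\to\V(\omega')$, so $\psi$ is smooth at the origin. The closed set
where $\psi$ is not smooth is stable under translation by $E(k)\subset E(R)$.
It is also stable under multiplication by each $n\geq1$, which is \'etale on
the source and on the target. So it is the product of $E_k$ and a closed cone
in $U$. It misses the origin, hence it is empty.

Thus $\psi$ is smooth and surjective. Its kernel $N$ is smooth, and $N_k$ maps
isomorphically onto the kernel of $E_k\to B_k$. Therefore $N\times T_R\to E$ is
a closed immersion, and the quotient $A$ is an abelian scheme. The epimorphism
$G^0=(E\times\V(M))/N\to A$ has kernel $T_R\times\V(M)$. Since $G^0(k)$ is
divisible and the groups $G[n]$ are \'etale, $G$ is the product of $G^0$ and a
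finite constant group. This gives the sequence.

If $G$ is flat at the origin, it is smooth there. Then $\omega$ and $M$ are
free, so $H$ and $G$ are flat.
\end{proof}

\begin{lem}\label{affine}
Let $H$ be as in \ref{devissage}.
\begin{enumerate}
\item[(a)] If $R'$ is an Artin local $R$-algebra, every $\alpha\in D(H)(R')$
splits over a cover of $R'$, and some positive multiple of $\alpha$ splits over
$R'$.
\item[(b)] Every homomorphism $\theta:H^D\to\gm$ agrees, on all Artin
$R$-algebras, with the evaluation at some $h\in H(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may treat the factors of $H$ separately. Suppose first that $H$ is affine
and flat. Then (b) is Cartier duality \cite[VII$_B$, 2.2.2]{SGA3}. For (a), the
sections of $\alpha$ form a cocommutative coalgebra $C$ which is a free
$R'$-module. A splitting over $R''$ is a group-like element of $C\otimes R''$.
Equivalently, it is an algebra homomorphism $C^\vee\to R''$ which is continuous
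for the topology of pointwise convergence. Choose $c\in C$ with counit $1$, and
a finitely generated subcomodule containing $c$. The orthogonal $I$ of this
subcomodule is an open ideal of finite colength. So $\alpha$ splits over
$C^\vee/I$, and evaluation at $c$ is a retraction of $R'\to C^\vee/I$.

In particular the reduction of $\alpha$ splits over a finite extension of the
residue field. Taking the norm, a multiple of $\alpha$ splits modulo the
maximal ideal $\m'$. In residue characteristic $p$, a power of $p$ kills the
sheaf $1+\m'\Oc$, so a further multiple splits. If $H$ is diagonalizable,
$\alpha$ splits over a finite faithfully flat algebra and we take the norm
directly.

Now let $H=\V(M)$. Then (a) is \ref{cocycle}. In characteristic zero an
additive element of a symmetric algebra is linear. So the characters of $H$
over $R'$ are the $\exp(m)$ with $m\in\m'(M\otimes R')$. A surjection
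$R^n\to M$ thus gives a homomorphism $\widehat{\mathbb G}_{\mathrm a}^n\to H^D$
which is onto on Artin rings. The pullback of $\theta$ is $\exp(\ell)$ for a
linear form $\ell$ on $R^n$. Testing on $R[\epsilon]$ shows that $\ell$ factors
through $M$, and we take $h=\ell$.
\end{proof}

\begin{defi}
A morphism $Y\to D(P)$ \emph{generates} if the following holds. For every Artin
local $S$-algebra $Q$ and $\alpha\in D(P)(Q)$, there is a cover of $Q$ such
that, over each of its local factors $Q'$, $\alpha$ is isomorphic to a
$\Z$-linear combination of images of objects of $Y(Q')$.
\end{defi}

In the situation of \ref{devissage}, put $\delta=D(\pi):A^t\to D(P_R)$. The
lifts of an object $\alpha$ along $\delta$ are the splittings of $\alpha|_H$.
So by \ref{affine}, \emph{$\delta$ generates over the base $\Spec R$}. The next
proof adapts the classical argument that a variety generates its Albanese
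variety.

\begin{prop}\label{generation}
If {\rm(F)} holds, then $a:X\to D(P)$ generates.
\end{prop}

\begin{proof}
We may assume that $Q=\bar Q$, with residue field $k$, and that the sequence
\ref{devissage} exists over $Q$. Let $U\to X_Q$ be a smooth presentation of
finite type. Apply \ref{affine}(a) to the local rings at the generic points of
$U$. After replacing $U$ by a dense open subset, we find $n\geq1$ and
$u:U\to A^t$ with $\delta u\simeq na|_U$. We may assume that the irreducible
components $U_i$ of $U$ are disjoint. Let $A'\subset A_k^t$ be the abelian
subvariety generated by the $u(x)-u(x')$ with $x,x'\in U_i(k)$, for all $i$. We
claim that $A'=A^t_k$.

By \ref{olsson} there are finitely many pointed normal projective varieties
$(Y_j,y_j)$ and jointly surjective morphisms $f_j:Y_j\to X_k$, each dominating
an irreducible component. The groups $\Pic^\tau_{Y_j}$ are proper, so the image
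of $H_k$ in them is finite. Hence for some $m\geq1$ we have $mf_j^*=v_j\pi$,
with $v_j:A_k\to\Pic^\tau_{Y_j}$. By \ref{pic}(b), the common kernel of the
$v_j$ is affine, hence finite. The $v_j$ correspond to pointed morphisms
$w_j:Y_j\to A^t_k$, whose images therefore generate $A_k^t$, and
\[
\delta(w_j(y))\simeq m\bigl(a(f_j(y))-a(f_j(y_j))\bigr)\qquad(y\in Y_j(k)).
\]
The abstract group $A^t(k)$ is generated by the $w_j(y)-w_j(y')$, where $y,y'$
lie in the dense open subset of $Y_j$ above the image of $U$. It follows that
$A^t(k)=nA^t(k)$ is generated by $u(U(k))$ and the points $z$ with
$\delta(z)\simeq0$. These points $z$ form a quotient of the finitely generated
group $H^D(k)$. So $A^t(k)/A'(k)$ is finitely generated and divisible, which
proves the claim.

Consequently, a suitable alternating sum of copies of $u$ is a dominant
morphism $U_{i_1}\times\dots\times U_{i_r}\to A^t$. Its source is flat over
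$Q$. By generic flatness and the fiberwise criterion, it is faithfully flat
over a dense open $\Omega\subset A^t$. The sum $\Omega\times\Omega\to A^t$ is
faithfully flat too. So every point of $A^t$ is \emph{fppf}-locally a
combination of points of $U$. As $\delta$ generates, so does $a$.
\end{proof}

\section{A valuative criterion}\label{s:val}

An \emph{Artin trivialization} $s$ of a line bundle $L$ on a noetherian scheme
$T$ is a family of generators of the pullbacks of $L$ to all Artin $T$-schemes,
compatible with pullback. It is \emph{algebraic} if it comes from a generator
of $L$. This generator is then unique.

A \emph{thick trait} is a complete noetherian local ring $R$ of dimension one
with a single associated prime. Its total ring of fractions $Q$ is Artin local.
An Artin trivialization over $R$ amounts to a generator $s_{\mathrm{cl}}$ of
$L$, obtained as a limit over the Artin quotients of $R$, and a generator
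$s_{\mathrm{gen}}$ of $L\otimes Q$. It is algebraic if and only if
$s_{\mathrm{cl}}=s_{\mathrm{gen}}$.

This equality can be checked in the local factors $Q'$ of a cover of $Q$. Let
$K'$ be the residue field of $Q'$. The integral closure $V'$ of $R$ in $K'$ is
a complete discrete valuation ring, finite over $R$. The integral closure of
$R$ in $Q'$ is $V'\times_{K'}Q'$. It is a filtered union of thick traits $R'$,
finite over $R$, with ring of fractions $Q'$ and $R'_{\mathrm{red}}=V'$.
Replacing $R$ by such rings $R'$, one for each factor $Q'$, will be called
\emph{enlarging} $R$.

\begin{lem}\label{gluing}
An Artin trivialization is algebraic if its pullback to every thick trait is
algebraic.
\end{lem}

\begin{proof}
Let $B$ be a noetherian ring over $T$ and $\sigma$ a generator of $L_B$. Say
that $\sigma$ agrees with $s$ at a prime $\p$ if it does so on
$B_\p/\p^nB_\p$ for all $n$. We claim that agreement at $\q$ implies agreement
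at each $\p\subset\q$. We may assume that $B$ is local with maximal ideal $\q$
and that $\dim B/\p=1$. Let $\p^{(n)}$ be the symbolic power. The completion of
$B/\p^{(n)}$ is Cohen--Macaulay of dimension one, so it embeds in a finite
product of thick traits. On each of them $\sigma=s_{\mathrm{cl}}
=s_{\mathrm{gen}}$. Since $B_\p/\p^nB_\p$ embeds in the product of their rings
of fractions, the claim follows.

Now let $B=\Oc_{T,x}$ and trivialize $L_B$. Passing to the limit, $s$ gives a
unit $\sigma_x\in\hat B$. By the claim, it induces $s$ on all Artin
$\hat B$-algebras. Embed $B$ in a finite product $B'$ of rings
$B_\p/\p^nB_\p$. In the noetherian ring $\hat B\otimes_BB'$, the elements
$\sigma_x\otimes1$ and $1\otimes s_{B'}$ agree on all Artin points, so they are
equal. Thus $\sigma_x$ maps to zero in $(\hat B/B)\otimes_BB'$. As $\hat B/B$
is flat over $B$, we get $\sigma_x\in B$.

Finally, extend $\sigma_x$ to a neighbourhood of $x$ all of whose associated
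points are generizations of $x$. The extension agrees with $s$ at these points.
Hence its germ at any point $x'$ is $\sigma_{x'}$, and the $\sigma_x$ glue.
\end{proof}

\begin{lem}\label{dvr}
Let $G$ be a flat group over a discrete valuation ring $V$ with fraction field
$K$. A splitting $\chi$ over $K$ of an object of $D(G)(V)$ extends to a
splitting over $V$.
\end{lem}

\begin{proof}
Let $\varpi$ be a uniformizer and $m\geq0$ the least integer such that
$c=\varpi^m\chi$ extends to a section over $G$. If $m>0$, then $c$ is nonzero
on the special fiber, hence so is $c\boxtimes c$ on its square. But
$c\boxtimes c$ is $\varpi^m$ times the pullback of $c$ by the group law, a
contradiction.
\end{proof}

Let $\xi\in DD(P)(S)$. An \emph{Artin trivialization of $\xi$} is a family of
generators $s(\alpha)$ of $\xi(\alpha)$, for all objects $\alpha$ of $D(P)$
over Artin schemes, compatible with pullback, isomorphisms and sums. An object
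$\alpha$ over a noetherian scheme is \emph{good} if the induced Artin
trivialization of $\xi(\alpha)$ is algebraic. Good objects are stable under
pullback, isomorphisms and $\Z$-linear combinations.

\begin{lem}\label{generic}
Assume {\rm(F)}. Let $R$ be a thick trait over $S$. If $\alpha\in D(P)(R)$ has
a splitting $\chi$ over $Q$, then $\alpha$ is good.
\end{lem}

\begin{proof}
Let $N$ be the nilradical of $R$. Enlarging $R$, we assume that $V=R/N$ is a
discrete valuation ring. Let $K$ be its fraction field, $\chi_K$ the reduction
of $\chi$, and $\varpi\in R$ a lift of a uniformizer.

Suppose first that $R$ has positive residue characteristic. Then $P_R$ is flat.
This is (F), except on the generic fiber when $K$ has characteristic zero.
There, $P_Q$ is flat at the origin because the flat locus is open, and
\ref{devissage} applies. By \ref{dvr}, $\chi_K$ extends over $V$. By flatness,
this extension and $\chi$ glue to a splitting over $V\times_KQ$. So $\alpha$
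splits after enlarging $R$, and it is good.

From now on $R$ is a $\Q$-algebra.

\emph{Step 1: $\chi_K$ extends over $V$.} Put $G=P_V$ and let $G'$ be the
closure of its generic fiber. By \ref{dvr}, $\chi_K$ extends to $G'$. Denote by
an index $n$ the reduction modulo $\varpi^n$. The groups $G[m]$ are \'etale, so
they lie in $G'$. Hence the geometric fiber of the quotient group scheme
$G_n/G'_n$ is torsion-free. By \ref{exp} this quotient has the form $\V(M)$.
The splitting on $G'_n$ descends $\alpha_n$ to $\V(M)$, where it splits by
\ref{cocycle}. In other words, the splitting on $G'_n$ extends to $G_n$. Choose
$n$ such that $\varpi^n$ kills the torsion of $\Oc_G$ and of $\Oc_{G\times G}$.
Then $\Oc_G=\Oc_{G'}\times_{\Oc_{G'_n}}\Oc_{G_n}$, and similarly for
$G\times G$. So the two splittings glue.

\emph{Step 2: a one-parameter family.} By Step 1, $\alpha$ comes from a
multiplicative torsor under $1+N\Oc$, which $\chi$ splits over $Q$. The
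logarithm identifies $1+N\Oc$ with $N\Oc$. Pushing out along
$x\mapsto\exp(\lambda\log x)$ defines a homomorphism
\[
\ga\longrightarrow D(P_R),\qquad\lambda\longmapsto\alpha^\lambda,
\]
trivialized modulo $N$, with $\alpha^1=\alpha$. The sheaves $N\Oc$ on $P_R$ and
$P_R\times P_R$ are coherent and $Q=R[1/\varpi]$. Clearing denominators in
$\log\chi$, we see that $\alpha^{\varpi^m}$ splits for large $m$. In particular
it is good.

By \ref{cocycle}, the object $\lambda\mapsto\xi(\alpha^\lambda)$ of $D(\ga)(R)$
has a splitting $\sigma$ lifting the given one modulo $N$. For an Artin local
$R$-algebra $B$, the formula $\varphi(\lambda)=s(\alpha^\lambda)/\sigma(\lambda)$
defines a homomorphism $\varphi:B\to B^\times$. It is functorial in $B$, and
trivial if $NB=0$.

\emph{Step 3: $\varphi$ is an exponential.} Define $b_B\in B$ by
$\varphi(\epsilon)=1+b_B\epsilon$ in $B[\epsilon]$. Let $B(x)$ be the local
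ring at the generic point of $\Spec B[x]$, and put
$F=\varphi(x)\in B(x)^\times$. Functoriality for $x\mapsto x+\epsilon$ gives
$F'=b_BF$. The logarithmic derivative of a rational function cannot be a
nonzero constant, so $b_B$ is nilpotent. Then $F$ is a constant multiple of
$\exp(b_Bx)$, and
\[
\varphi(\lambda)=F(x+\lambda)/F(x)=\exp(b_B\lambda)\qquad(\lambda\in B).
\]
The $b_B$ for the Artin quotients of $R$ define an element $b\in N$. For
$\lambda\in R$, the ratio $s_{\mathrm{cl}}/s_{\mathrm{gen}}$ at
$\alpha^\lambda$ is $\exp((b-b_Q)\lambda)$. It is $1$ for $\lambda=\varpi^m$,
which is invertible in $Q$. Hence $b=b_Q$, and $\alpha$ is good.
\end{proof}

\begin{prop}\label{valuative}
Assume {\rm(F)}. Let $s$ be an Artin trivialization of $\xi\in DD(P)(S)$. Let
$Y$ be a proper algebraic stack over $S$ and $y:Y\to D(P)$ a morphism which
generates. If $y$ maps all objects over noetherian schemes to good objects,
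then $\xi\simeq0$.
\end{prop}

\begin{proof}
It suffices to show that every object $\alpha$ is good. Indeed, by uniqueness,
the resulting generators of the $\xi(\alpha)$ are compatible with pullback,
isomorphisms and sums. By \ref{gluing} we may assume that $\alpha$ is defined
over a thick trait $R$.

After enlarging $R$ we have $\alpha_Q\simeq\sum n_iy(z_i)$ with $z_i\in Y(Q)$.
Let $K$ be the residue field of $Q$ and $V\subset K$ the integral closure of
$R$. By \ref{olsson} and the valuative criterion, the reductions
$z_{i,K}$ extend to $V$ after a finite extension of $K$. Such an extension
lifts to a finite flat extension of $Q$, so we may assume that they extend. By
\ref{pushout}, the $z_i$ extend to $V\times_KQ$, hence to $R$ after enlarging
it once more. Now the $y(z_i)$ are good by assumption, and
$\alpha-\sum n_iy(z_i)$ is good by \ref{generic}.
\end{proof}

\section{Dualizability}\label{s:dual}

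\begin{prop}\label{artin}
Assume {\rm(F)}. Objects of $DD(P)$ over noetherian schemes have no nontrivial
automorphisms. For every Artin $S$-algebra $R$, the functor $P(R)\to DD(P)(R)$
is an equivalence.
\end{prop}

\begin{proof}
An automorphism is a homomorphism $D(P)\to\gm$. It is trivial on Artin points,
because $\delta$ generates and $\Hom(A^t,\gm)=0$. So it is trivial. Since
$a^*e_P$ is a monomorphism, $e_P$ is fully faithful on noetherian schemes. Its
essential surjectivity is thus a local question, and we may assume that
$S=\Spec R$ with $R$ as in \ref{devissage}.

Let $\xi\in DD(P)(R)$. Then $\xi\delta$ is a point of $DD(A)=A$, which lifts to
some $g\in P(R)$ after a finite flat extension. Subtracting $e_P(g)$ from
$\xi$, we may assume that $\xi\delta$ has a trivialization $\tau$. For an
object $\alpha$ of $D(P)$, each splitting $\chi$ of $\alpha|_H$ then gives a
generator $\tau(\alpha,\chi)$ of $\xi(\alpha)$. The map
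$\chi\mapsto\tau(0,\chi)$ is a homomorphism $H^D\to\gm$. By \ref{affine}(b),
after subtracting $e_P(h)$ for some $h\in H(R)$, it is trivial on Artin rings.
Over such rings $\tau(\alpha,\chi)$ is then independent of $\chi$.

By \ref{affine}(a), a splitting $\chi$ exists over a cover. By the independence
just obtained, $\tau(\alpha,\chi)$ descends. This defines an Artin
trivialization of $\xi$ for which the objects coming from $A^t$ are good. Apply
\ref{valuative} to $\delta:A^t\to D(P)$ to get $\xi\simeq0$.
\end{proof}

\begin{cor}\label{retraction}
Without assuming {\rm(F)}, the homomorphism $a^*$ maps $DD(P)$ to $P$.
\end{cor}

\begin{proof}
As $P$ is open in $\Pic_{X/S}$, we may assume that the base is a field. Then
(F) holds and \ref{artin} applies.
\end{proof}

\begin{thm}\label{reflexive}
If {\rm(F)} holds, then $P$ is reflexive.
\end{thm}

\begin{proof}
The hypothesis is stable under base change and $e_P$ is fully faithful. So it
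suffices to show that each $\xi\in DD(P)(S)$ comes from $P(S)$. Subtracting
$e_P(a^*\xi)$, we may assume that $a^*\xi=0$. Then the line bundle $\xi\circ a$
on $X$ has a generator $\tau$ with value $1$ at $x_0$.

Let $Z$ be an Artin $S$-scheme. By \ref{artin} we have $\xi_Z\simeq e_P(g)$,
and necessarily $g=a^*\xi_Z=0$. So $\xi_Z$ has a unique trivialization. These
trivializations define an Artin trivialization of $\xi$. The generator of
$\xi\circ a$ on $X_Z$ obtained in this way has value $1$ at $x_0$. It equals
$\tau$, since $\Oc(X_Z)=\Oc(Z)$. So the objects coming from $X$ are good. By
\ref{generation} and \ref{valuative}, $\xi\simeq0$.
\end{proof}

\section{Non-flat groups in positive characteristic}\label{s:nonflat}

\begin{thm}\label{exotic}
Let $G$ be a group over $S$. Let $r:DD(G)\to G$ be a homomorphism, defined on
noetherian $S$-schemes, with $re_G=\mathrm{id}$. Assume that $G$ is not flat at
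some point of residue characteristic $p>0$. Then, over some Artin local
$S$-algebra of residue characteristic $p$, there is an object $\zeta$ of
$DD(G)$ such that
\[
\zeta\not\simeq0,\qquad p\zeta\simeq0,\qquad r(\zeta)=0 .
\]
\end{thm}

We begin the proof with some reductions. By the local criterion of flatness,
$G$ is not flat over some Artin local $S$-algebra $(R,\m)$ with algebraically
closed residue field $k$ of characteristic $p$. Take $R$ of minimal length and
replace $S$ by $\Spec R$. Choose $t\neq0$ in $\m$ with $\m t=0$. Then $G$ is
flat over $R_0=R/t$. Since $pt=t^2=0$, for any $R$-algebra $C$ and $x\in C/t$,
the $p$-th power $\tilde x^p$ of a lift of $x$ does not depend on the lift.

It suffices to prove the following.
\begin{itemize}
\item[$(*)$] There are a finite flat local $R$-algebra $R_1$ and
$\xi\in DD(G)(R_1)$ which is not in the image of $e_G$, but whose reduction
modulo $t$ is.
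\end{itemize}
Indeed, $\zeta=\xi-e_G(r(\xi))$ is then nonzero and killed by $r$. It is
trivial modulo $t$, so it is killed by $p$, as is the sheaf $1+t\Oc$.

Let $N$ be an $R$-module with $N/t$ free over $R_0$. Lifting a basis gives a
surjection from a free module $F$, whose kernel is a subspace of
$tF\simeq F\otimes k$. An adapted basis shows that
$N\simeq R^{(I)}\oplus R_0^{(J)}$. The same argument with topological bases
shows that
\begin{equation}\label{basis}
\hat\Oc_{G,0}\simeq R^I\times R_0^J
\end{equation}
as a topological module, for suitable sets $I\neq\emptyset$ and $J$.

For an $R$-scheme $Z$, let $Z^\flat\subset Z_k$ be defined by the annihilator
of $t$. This is functorial in $Z$, and $Z^\flat=Z_k$ if $Z$ is flat. By the
above description of modules, $(G\times G)^\flat=G^\flat\times G^\flat$ and
$G^\flat\neq G_k$. So $G^\flat$ is a subgroup of $G_k$, and
\[
W=G_k/G^\flat\neq0 .
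\]
We write $\Oc(W)^+$ for the ideal of functions vanishing at the origin. We
shall detect $\xi$ by its values on characters of $G$, viewed as automorphisms
of the neutral object of $D(G)$.

\begin{lem}\label{test}
Let $(R_1,\m_1)$ be a finite flat local $R$-algebra and $t_1\in tR_1$ a nonzero
element killed by $\m_1$. Let $(B,\m_B)$ be a finite local $k$-algebra and
$b\in\m_B$ a nonzero element killed by $\m_B$. Put
\[
R'=(R_1\times_kB)/(t_1-b).
\]
Then $R_1\subset R'$. If $\chi\in1+\m_B\otimes\Oc(W)^+$ is a character of $W$
modulo $b$, then $\chi$ defines a character of $G_{R'}$ which is trivial on
$G(R_1)$.
\end{lem}

\begin{proof}
The ideal generated by $t_1-b=(t_1,-b)$ has length one, whence the inclusion.
Since $\m_1\m_B=0$, the product of an element of $\m_B$ and a function on $G_k$
is a well-defined function on $G_{R'}$. The difference
$\chi(x+x')-\chi(x)\chi(x')$ is the product of $b=t_1$ and a function vanishing
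on $G^\flat\times G^\flat$. So it is zero. A point of $G(R_1)$ reduces to a
point of $G^\flat(k)$ because $R_1$ is flat, so $\chi$ takes the value $1$
on it.
\end{proof}

\begin{lem}\label{points}
If $W(k)\neq0$, then $(*)$ holds.
\end{lem}

\begin{proof}
Let $g\in G(k)$. The scheme $G_{R_0}$ is a flat local complete intersection.
Cutting it by lifts of a system of parameters at $g$ gives a finite flat local
complete intersection over $R_0$. This lifts to a finite flat local $R$-algebra
$R_1$. We thus have $g_1\in G(R_1/t)$ above $g$.

For an $R_1$-algebra $C$ and $\alpha\in D(G)(C)$, consider the line bundle
$\alpha(g_1)$ on $C/t$. Let $\xi_g(\alpha)$ be the line bundle on $C$ obtained
by applying $x\mapsto\tilde x^p$ to its transition functions. Then
$\xi_g\in DD(G)(R_1)$ reduces to $e_G(pg_1)$ modulo $t$. Hence
$r(\xi_g)\in G(R_1)$ lies above $pg$, and $pg\in G^\flat(k)$.

So $p$ kills $W(k)$. The quotient of $W$ by a large Frobenius kernel is then
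smooth, nonzero and killed by $p$, hence unipotent. Thus there are a
homomorphism $u:W\to\ga$ and $g\in G(k)$ with $u(g)=1$. Apply \ref{test} with
the corresponding $R_1$, any $t_1$, and
\[
B=k[y]/(y^{p+1}),\qquad b=y^p,\qquad\chi=\sum_{i<p}(yu)^i/i!\,.
\]
We find $\xi_g(\chi)=(\sum_{i<p}y^i/i!)^p=1+t_1\neq1$. Since $\chi$ is trivial
on $G(R_1)$, the object $\xi_g$ is not in the image of $e_G$.
\end{proof}

From now on we assume that $W$ is infinitesimal.

\begin{lem}\label{unipotent}
There is a filtration $G^\flat=H_0\subset\dots\subset H_m=G_k$ with
$H_{i+1}/H_i\simeq\alpha_p$.
\end{lem}

\begin{proof}
A large Frobenius kernel of $G_k$ surjects onto $W$. It suffices to show that
its diagonalizable part $M$ lies in $G^\flat$. The restriction
$D(G_k)\to D(M)=BM^D$ extends to $D(G)\to BM^D=D(M_R)$, because torsors under
the constant group $M^D$ are insensitive to nilpotents. This gives
$M_R\to DD(G)$. Composing with $r$, we lift the inclusion of $M$ to $M_R\to G$.
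As $M_R$ is flat, $M\subset G^\flat$.
\end{proof}

Let $\hat G$ be the completion of $G$ along the zero section. Let $R'$ be an
$R$-algebra, $\n$ the annihilator of $t$ in $R'$, and $\alpha\in D(G)(R')$. By
\eqref{basis}, the module $\hat L$ of sections of $\alpha$ on $\hat G_{R'}$ is
isomorphic to $(R')^I\times(R'/t)^J$. For an $R'$-module $N$, the continuous
linear maps $\hat L\to N$, or \emph{distributions}, form the module
\[
\Dc(N)=N^{(I)}\oplus N[t]^{(J)},
\]
where $N[t]$ is the kernel of $t$. Convolution makes
\[
\Lambda=\Dc(R'),\qquad\Lambda_0=\Dc(R'/t),\qquad\bar\Lambda=\Dc(R'/\n)
\]
into commutative algebras. The module $\af=\Dc(\n)=\n^{(I\sqcup J)}$ is both an
ideal of $\Lambda$ and a $\Lambda_0$-module. The quotient of $\Lambda_0$ by the
image of $\af$ is $\bar\Lambda$. The subalgebra
$\Lambda/\af\subset\bar\Lambda$ consists of the distributions supported on
$G^\flat$.

Let $\bar\Lambda_i\subset\bar\Lambda$ be the algebra of distributions supported
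on $H_i$. Its spectrum is the scheme of splittings of $\alpha$ on $\hat H_i$
over $R'/\n$, that is, the limit of the schemes of splittings on the Frobenius
kernels of $H_i$. Large Frobenius kernels of $H_{i+1}$ surject onto
$H_{i+1}/H_i$. By Cartier duality for finite groups,
$\Spec\bar\Lambda_{i+1}\to\Spec\bar\Lambda_i$ is therefore a torsor under
$\alpha_p^D\simeq\alpha_p$. As its base is affine,
\begin{equation}\label{tower}
\bar\Lambda_{i+1}=\bar\Lambda_i[x_i]/(x_i^p-\bar c_i),
\end{equation}
where $\alpha_p$ acts on $x_i$ by translation.

\begin{lem}\label{split}
There is a faithfully flat $R'$-algebra over which $\alpha|_{\hat G}$ splits.
\end{lem}

\begin{proof}
We construct rings $\Lambda=C_0\subset\dots\subset C_m$, all having $\af$ as an
ideal, with compatible homomorphisms $C_i\to\Lambda_0$. We require that $C_i$
acts on $\af$ through $\Lambda_0$, and that $C_i/\af$ maps isomorphically onto
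$\bar\Lambda_i$.

Given $C_i$, lift $x_i$ to $\lambda\in\Lambda_0$. The image of $C_i$ in
$\Lambda_0$ is the preimage of $\bar\Lambda_i$. So $\lambda^p$ lifts to some
$c\in C_i$. In $C_i[x]/(x^p-c)$, the ideal $\bigoplus_{j<p}\af x^j$ has a
$C_i[x]$-linear retraction onto $\af$, on which we let $x$ act as $\lambda$.
Let $C_{i+1}$ be the quotient of $C_i[x]/(x^p-c)$ by the kernel of this
retraction, and map $x$ to $\lambda$. The requirements hold by \eqref{tower}.

Put $C=C_m$. The map $C\to\Lambda_0$ is onto, with kernel
$\Dc(tR')=tR'\otimes\Lambda_0$. Multiplication by $t\in\af$ induces the natural
map from $\Lambda_0$ to this kernel. So $C/t=\Lambda_0$, and $C$ is faithfully
flat over $R'$ by the local criterion.

Let $\chi\in C^I\times(C/t)^J$ be the section of $\alpha$ on $\hat G_C$ whose
coordinates are the coordinate forms of $\hat L$. They lie in $\Lambda$ for the
indices in $I$, and in $\Lambda_0$ for those in $J$. Then $\nu(\chi)=\nu$ for
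all $\nu\in\Lambda_0$. The same holds for $\nu\in\Lambda$, since $C$ acts on
$\af$ through $\Lambda_0$. Each coordinate form on the sections over
$\hat G\times\hat G$ is a tensor product of two elements of $\Lambda$ or of two
elements of $\Lambda_0$. Hence $\chi$ is multiplicative, and it has value $1$
at the origin.
\end{proof}

\begin{proof}[End of the proof of \ref{exotic}]
We now use the above notation for $R'=R$ and $\alpha=0$. Let $\Delta$ be the
direct image of distributions along the diagonal of $G$. It is a ring
homomorphism, and $\nu(\chi\chi')=(\Delta\nu)(\chi\otimes\chi')$.

Normalize the element $x_0\in\bar\Lambda_1$ of \eqref{tower} so that it
vanishes on the trivial character $1$. Lift it to $\lambda\in\Lambda_0$ with
$\lambda(1)=0$. The functions $x_0^p$ and
$\Delta x_0-x_0\otimes1-1\otimes x_0$ are invariant under $\alpha_p$ and
$\alpha_p\times\alpha_p$ respectively. As distributions, they are thus
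supported on $G^\flat$ and $G^\flat\times G^\flat$. Hence $\lambda^p$ and
$\Delta\lambda-\lambda\otimes1-1\otimes\lambda$ lift to $R$-valued
distributions $\mu$ on $\hat G$ and $\beta$ on $\hat G\times\hat G$. We may
assume $\mu(1)=0$.

Let $\chi$ be a character of $\hat G$ over an $R$-algebra $C$. We have
\[
\widetilde{\lambda(\chi)}^{\,p}-\mu(\chi)=t\,z(\chi)
\]
for a unique element $z(\chi)$ of the $k$-algebra $C/C[t]$. Write
$(u+v+w)^p=u^p+v^p+w^p+p\,\Phi(u,v,w)$ with $\Phi$ an integral polynomial. Then
\[
t\bigl(z(\chi\chi')-z(\chi)-z(\chi')\bigr)=\gamma(\chi\otimes\chi'),
\]
where
\[
\gamma=\beta^p+p\,\Phi(\lambda\otimes1,1\otimes\lambda,\beta)
-\Delta\mu+\mu\otimes1+1\otimes\mu .
\]
This is an $R$-valued distribution, because multiplication by $p$ defines a map
$R_0\to R$. It vanishes modulo $t$. So $\gamma=t\bar\gamma$ for a distribution
$\bar\gamma$ at the origin of $G_k\times G_k$.

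Now $\bar\gamma$ is supported on a Frobenius kernel, so it generates a finite
$k$-algebra. Hence there is a nonzero additive polynomial $F$ over $k$ with
$F(\bar\gamma)=0$. It follows that
\[
\theta(\chi)=1+t\,F(z(\chi))
\]
is multiplicative in $\chi$. It is also functorial in $C$.

For an object $\alpha$ of $D(G)$ over a ring, choose a splitting on $\hat G$
over a faithfully flat algebra, by \ref{split}. Its two pullbacks differ by a
1-cocycle of characters of $\hat G$. Applying $\theta$, we get a descent datum
for a line bundle $\xi(\alpha)$. Two choices of splitting differ by a
character, so $\xi(\alpha)$ is canonical, functorial and multiplicative in
$\alpha$. Thus $\xi\in DD(G)(R)$. It is trivial modulo $t$, and its value on a
character $\chi$ of $G$ is $\theta(\chi)$.

It remains to find a character which detects $\xi$. The morphism
\[
W^D\longrightarrow(H_1/H_0)^D=\Spec k[y]/(y^p)
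\]
is a tower of $\alpha_p$-torsors. So $\Oc(W^D)$ lifts to a finite flat local
algebra $B_1$ over $k[y]/(y^{p+1})$. Put $B=B_1/y^p\m_{B_1}$ and $b=y^p$. Then
$b\neq0$ by Nakayama's lemma, and $B/b=\Oc(W^D)$. Lift the universal character
of $W$ to $\chi\in1+\m_B\otimes\Oc(W)^+$. Choose $c\in k$ with $F(c)\neq0$, and
apply \ref{test} with $R_1=R$ and $t_1=ct$.

We have $\lambda(\chi)=y$ by the choice of $x_0$. We have $\mu(\chi)=0$,
because the reduction of $\mu$ is supported on $G^\flat$. So $tz(\chi)=y^p=ct$
and $\theta(\chi)=1+tF(c)\neq1$. As $\chi$ is trivial on $G(R)$, this proves
$(*)$.
\end{proof}

\begin{proof}[Proof of \ref{mainflat}]
Apply \ref{exotic} with $r=e_G^{-1}$.
\end{proof}

\section{Universal properties}\label{s:univ}

\begin{proof}[Proof of \ref{main}]
Conditions (i) and (ii) are \emph{fppf}-local on $S$, and the factorizations of
a given morphism form a stack. Condition (v) is stable under base change. So in
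each implication below we may assume that $X$ has a section.

The implication (i)$\Rightarrow$(ii) is \ref{reflexive}. For
(ii)$\Rightarrow$(iii), note that the stack $H$ of \ref{formal} and its powers
are locally noetherian. Hence, if $P$ is reflexive, $e_Ph$ is the only possible
$\tilde h$, up to a unique isomorphism. An abelian stack is the dual of a group
scheme of finite type \cite[3.17, 4.10]{Br}, and $B\mu_p$ is an abelian stack.
This gives (iii)$\Rightarrow$(iv)$\Rightarrow$(v).

Assume that (i) fails. By \ref{retraction} we can apply \ref{exotic} to $G=P$
and $r=a^*$. Over an Artin local ring of residue characteristic $p$, the object
$\zeta$ and a trivialization of $p\zeta$ define a nonzero homomorphism
$\Z/p\Z\to DD(P)$ killed by $a^*$. By \ref{formal}, the trivial morphism from
$X$ to $B\mu_p=D(\Z/p\Z)$ has two non-isomorphic factorizations. So (v) fails.
\end{proof}

\begin{cor}
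The Albanese morphism has property {\rm(iii)} of \ref{main} if $S$ is a
$\Q$-scheme, if $S$ is the spectrum of a field, or if $P$ is flat. If $S$ is
reduced, it has this property over a dense open subset of $S$.
\end{cor}

\begin{proof}
The last assertion follows from generic flatness, and the others are clear.
\end{proof}

\begin{exemple}
We return to the two families of the introduction. In the first, the ideal of
the thickening has no sections after any base change, so our standing
assumptions hold. Its Albanese morphism is universal, although $P$ is neither
proper nor flat.

In the second, $P$ is the finite scheme of characters of $\Gamma$. The
abelianization of $\Gamma$ is $\alpha_p^2$ for $t\neq0$ and $\alpha_p^3$ for
$t=0$, so $P$ is not flat. Hence, over some Artin $\mathbb F_p[t]$-algebra, the
Albanese morphism of $B\Gamma$ is not universal for $B\mu_p$. Thus
\cite[8.1]{Br} is false without a hypothesis on $P$, even for smooth proper
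stacks.
\end{exemple}

\section{Some results from the literature}\label{s:recall}

\begin{thm}[Brochard]\label{pic}\
\begin{enumerate}
\item[(a)] Under our assumptions on $X$, $\Pic_{X/S}$ is a quasi-separated
algebraic space, and $\Pic^\tau_{X/S}$ is an open subgroup of finite
presentation over $S$ \cite[2.1.1, 3.3.3]{Fin}.
\item[(b)] If $Y\to Z$ is a surjective morphism of proper algebraic stacks over
a field $k$, then the kernel of $\Pic_{Z/k}\to\Pic_{Y/k}$ is affine
\cite[\S2.3]{Fin}. For schemes this is due to Raynaud.
\end{enumerate}
\end{thm}

\begin{thm}[Olsson \cite{Ol}]\label{olsson}
A proper algebraic stack over a noetherian ring admits a proper surjective
morphism from a projective scheme.
\end{thm}

\begin{thm}[Coleman \cite{Co}, Laumon \cite{La}]\label{coleman}
Let $A^\natural$ be the universal vector extension of an abelian variety over a
field $k$ of characteristic zero. Then $H^0(A^\natural,\Oc)=k$, and
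$H^i(A^\natural,\Oc)=0$ for $i>0$.
\end{thm}

\begin{thm}[{\cite[Tag 07WN]{SP}}]\label{pushout}
Let $Y$ be an algebraic stack. Let $V\to K$ be a ring homomorphism and $Q\to K$
a surjection with nilpotent kernel. Then
$Y(V\times_KQ)\to Y(V)\times_{Y(K)}Y(Q)$ is an equivalence.
\end{thm}

\end{document}
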